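\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\rk}{rk}

\title[The canonical bundle formula for generalized K\"ahler pairs]
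{A Direct Proof of the Canonical Bundle Formula for Generalized K\"ahler Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the canonical bundle formula of Hacon and P\u aun for
generalized klt and lc K\"ahler pairs. It rests on two opposite inequalities for
the boundary part. One is obtained by eliminating variables one at a time, and
the other comes from the $L^2$ extension theorem. Neither semistable reduction
nor the minimal model program is used.
\end{abstract}

\maketitle
\tableofcontents

The canonical bundle formula transfers the structure of a generalized pair from
the total space of a fibration to its base. On K\"ahler varieties the nef part of
a generalized pair is allowed to be a transcendental $(1,1)$-class \cite{DHY23}.
In this setting the formula is due to Hacon and P\u aun
\cite[Theorems 0.3 and 2.3]{HP24}, who apply it to subadjunction and to the cone
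theorem. The purpose of this article is to give a simpler proof of their result,
which reads as follows.

\begin{theorem}\label{t-main}
Let $X$ and $Y$ be normal compact K\"ahler varieties and $f:X\to Y$ a projective
morphism with $f_*\OO_X=\OO_Y$. Let $(X,B+\bbeta)$ be a generalized klt
(resp.\ lc) pair such that $[K_X+B+\bbeta_X]=f^*\gamma$ for some
$\gamma\in H^{1,1}_{\rm BC}(Y)$. Then the moduli part $\bbeta^Y$ descends to a nef
class on a resolution of $Y$. Together with the boundary part $B_Y$ it defines a
generalized klt (resp.\ lc) pair $(Y,B_Y+\bbeta^Y)$, and
$\gamma=[K_Y+B_Y+\bbeta^Y_Y]$.
\end{theorem}

For ordinary algebraic pairs, statements of this kind were obtained from Hodge
theory by Kawamata \cite{Kaw98} and Ambro \cite{Amb04}. Filipazzi \cite{Fil20}
extended them to generalized pairs with the help of weak semistable reduction
\cite{AK00} and the minimal model program. Real coefficients are treated in
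\cite{CHLX23} by means of foliations, and Hashizume \cite{Has26a,Has26b} carries
Filipazzi's method over to projective morphisms over Stein spaces. In these works
the nef part is a divisor. The proof of Theorem \ref{t-main} in \cite{HP24} also
passes to a weakly semistable model and runs a relative minimal model program. It
then tests the moduli part on every subvariety of the base, using adjunction,
induction on the dimension and the positivity of relative Bergman kernels. For a
variant with modified big boundary, see \cite[Theorem 2.48]{HX26}.

Here is the idea of the present proof. For a prime divisor $P$ over $Y$, let
$a(P)$ be the log canonical threshold of $f^*P$ over the general point of $P$. On
a resolution $V$ of $Y$ the boundary part is $B_V=\sum_{P\subset V}(1-a(P))P$. Let
$A_{V,B_V}$ be its log discrepancy function. The moduli part descends to $V$
exactly when the number
\[
A_{V,B_V}(P)-a(P)
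\]
vanishes for every $P$ over $V$. We show that this number is $\le 0$ for a suitable
$V$ (Theorem \ref{t-model}). This involves no positivity, and comes down to
factoring polynomials in one variable. We also show that, for any $V$, the same
number is an asymptotic upper bound for the Lelong numbers along $P$ of a sequence
of positive currents whose classes tend to the moduli part
(Theorem \ref{t-current}). Since Lelong numbers are nonnegative, descent and
nefness follow at the same time. The klt and lc cases are treated together, and
$B$ may have real coefficients. Apart from textbook complex analysis, we use only
Hironaka's resolution and flattening theorems, the sharp Ohsawa--Takegoshi theorem
and Demailly's regularization theorem.

Several ideas in the proof are borrowed. The use of $L^{2/k}$ integrals after a
perturbation of size $1/k$, and the observation that the transcendental class
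behaves like a line bundle locally over the base, come from
\cite[Sections 5--8]{HP24}. The passage from $L^2$ to $L^{2/k}$ extension is due to
Berndtsson and P\u aun \cite{BP10}. Deducing plurisubharmonicity from the sharp
constant is an idea of Guan and Zhou \cite{GZ15}; see also \cite{HPS18}. For
ordinary pairs, Kim \cite{Kim19} and Takayama \cite{Tak22} prove nefness by showing
that Lelong numbers vanish, and we follow Kim in estimating them one valuation at
a time. The elimination argument is modeled on cell decomposition in $p$-adic
integration \cite{Den84}, and the function $\rho_x$ appearing in it is a variant of
the weight function of \cite{MN15}.

\section{Preliminaries}

Varieties are compact, reduced and irreducible complex spaces. A \emph{model} of a
variety $Y$ is a smooth variety with a projective bimeromorphic morphism to $Y$.
Models of a K\"ahler variety are K\"ahler. We freely use resolution of
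singularities and principalization of ideals \cite{BM97}, as well as the following
consequences of the flattening theorem \cite{Hir75}. Every modification is
dominated by a model. Every coherent sheaf becomes locally free modulo torsion on
some model. If $W\to V$ is a surjective morphism of varieties, then for some model
$V'$ of $V$ the main component of $W\times_VV'$ is equidimensional over $V'$. We
often omit pull-backs of divisors and line bundles from the notation.

\begin{defn}[\cite{DHY23,HP24}]
A \emph{generalized pair} $(X,B+\bbeta)$ on a normal K\"ahler variety is given by a
model $p:W\to X$, an $\R$-divisor $B_W$ with simple normal crossing (snc) support
and a nef class $\beta_W\in H^{1,1}(W,\R)$. One requires that $B:=p_*B_W\ge0$, and
that $[K_W+B_W]+\beta_W$ be the pull-back of a class in $H^{1,1}_{\rm BC}(X)$, which
is denoted by $[K_X+B+\bbeta_X]$. We may pass to a higher model by pulling back
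$K_W+B_W$ and $\beta_W$. The pair is \emph{generalized klt} (resp.\ \emph{lc}) if the
coefficients of $B_W$ are $<1$ (resp.\ $\le1$).
\end{defn}

\subsection{Divisorial valuations}
Let $V$ be a smooth variety. A prime divisor \emph{over} $V$ is a prime divisor $P$
on a model $V'$, identified with its strict transforms. We write $\Val(V)$ for the
set of valuations $v=q\ord_P$ with $q\in\Q_{>0}$, and we often write $P$ for
$\ord_P$. A valuation can be evaluated on meromorphic functions, and on ideals and
$\R$-divisors of any model. Log discrepancies are defined by
\[
A_V(v)=q(1+\ord_PK_{V'/V}),\qquad A_{V,\Delta}(v)=A_V(v)-v(\Delta).
\]
If $\Sigma=\sum\Sigma_i$ is a reduced snc divisor, then $A_{V,\Sigma}\ge0$. Given
rational numbers $\lambda_i\ge0$, not all zero, with
$\bigcap_{\lambda_i>0}\Sigma_i\ne\emptyset$, there is a \emph{monomial} valuation $v$
with $v(\Sigma_i)=\lambda_i$ and $A_{V,\Sigma}(v)=0$.

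Let $g:W\to V$ be a surjective morphism of smooth varieties. A prime divisor $F$
over $W$ is \emph{horizontal} if it dominates $V$, and \emph{vertical} otherwise. If
$F$ is vertical, flattening provides models of $W$ and $V$ on which $F$ maps onto a
prime divisor $P$. At a general point of $F$ the map is then given in suitable
coordinates by
\begin{equation}\label{e-local}
(z_0,z',x)\longmapsto(t,z')=(z_0^m,z'),\qquad F=\{z_0=0\},\quad P=\{t=0\}.
\end{equation}
We put $g_*(q\ord_F)=qm\ord_P$. The map $g_*$ is onto $\Val(V)$, it is compatible
with composition, and $w(g^*G)=(g_*w)(G)$ for every divisor $G$.

\subsection{Boundary and moduli parts}
From now on we are in the situation of Theorem \ref{t-main}, and $\dim Y>0$. Given
a model $V$ of $Y$, we choose $W$ so high that $g:W\to V$ is a morphism. It is
projective and has connected fibers. For $v\in\Val(V)$ set
\begin{equation}\label{e-a}
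a(v)=\min\{A_{W,B_W}(w): g_*w=v\}.
\end{equation}
This is independent of $W$ and $V$. To see that the minimum exists, suppose that
$v=\ord_P$ with $P\subset V$, and that $\Supp B_W\cup g^{-1}P$ is snc. Let $c$ be the
least of the numbers $A_{W,B_W}(F)/\ord_F(g^*P)$, where $F\subset W$ runs over the
prime divisors mapping onto $P$. Over the general point of $P$ the coefficients of
$B_W+cg^*P$ are $\le1$, so $a(P)=c$. Thus $a(P)$ is the usual log canonical
threshold.

The \emph{boundary part} and the \emph{moduli part} on $V$ are
\[
B_V=\sum_{P\subset V}(1-a(P))P,\qquad \beta_V=\gamma_V-[K_V+B_V],
\]
where $\gamma_V$ is the pull-back of $\gamma$. The sum is finite by generic
smoothness. The divisor $B_Y$ is the push-forward of $B_V$, and $\bbeta^Y$ is the
collection of the classes $\beta_V$. We say that $\bbeta^Y$ \emph{descends} to $V$ if
$\beta_{V'}$ is the pull-back of $\beta_V$ for every model $V'$ of $V$. This is
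equivalent to the equality $a=A_{V,B_V}$ on $\Val(V)$.

\subsection{Plurisubharmonic functions}
We normalize $dd^c$ so that $dd^c\log|t|^2=[t=0]$. Given a smooth closed real
$(1,1)$-form $\theta$, a quasi-psh function $\varphi\not\equiv-\infty$ is
\emph{$\theta$-psh} if $\theta+dd^c\varphi\ge0$. For a prime divisor $P$ over $V$, let
$\nu(\varphi,P)\ge0$ be the generic Lelong number along $P$ of the pull-back of
$\varphi$. If $P=\{t=0\}$ locally, then $\varphi\le\nu(\varphi,P)\log|t|^2+O(1)$. If $P$
is obtained by blowing up a point $y$, then $\nu(\varphi,P)$ is the Lelong number of
$\varphi$ at $y$. We will use the following two results.

\begin{theorem}[{\cite[Corollary 6.4]{Dem92}}]\label{t-dem}
On a compact K\"ahler manifold, the class of a closed positive $(1,1)$-current whose
Lelong numbers all vanish is nef.
\end{theorem}

\begin{theorem}[{\cite{Blo13,GZ15}; see \cite[Theorem 14.4]{HPS18}}]\label{t-OT}
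Let $\mathcal W\to\DD$ be a projective submersion onto the unit disc, with connected
fibers $W_y$. Let $L$ be a line bundle on $\mathcal W$ with a metric $e^{-\phi}$ whose
local weights are psh and not identically $-\infty$ on $W_0$. Then every square
integrable holomorphic section $s$ of $K_{W_0}+L$ extends to a holomorphic section
$S$ of $K_{\mathcal W/\DD}+L$ with
\[
\frac1\pi\int_\DD\Big(\int_{W_y}|S|^2e^{-\phi}\Big)d\lambda(y)\le\int_{W_0}|s|^2e^{-\phi}.
\]
\end{theorem}

\section{The canonical bundle formula}

We now state the two inequalities and deduce Theorem \ref{t-main} from them. They
are proved in Sections \ref{s-model} and \ref{s-current}, which are independent of
each other.

\begin{theorem}\label{t-model}
There is a model $V$ of $Y$ such that $B_V$ has snc support and $a\ge A_{V,B_V}$ on
$\Val(V)$.
\end{theorem}

\begin{theorem}\label{t-current}
Let $V$ be any model of $Y$, and let $\theta$ be a smooth form in $\beta_V$. There
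are smooth closed forms $\theta_k$ converging uniformly to $\theta$, and $\theta_k$-psh
functions $\varphi_k$, such that for every prime divisor $P$ over $V$
\[
\limsup_{k\to\infty}\nu(\varphi_k,P)\le A_{V,B_V}(P)-a(P).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t-main}]
Apply Theorem \ref{t-current} on the model given by Theorem \ref{t-model}. For every
$P$ over $V$ we get
\[
0\le\limsup_{k\to\infty}\nu(\varphi_k,P)\le A_{V,B_V}(P)-a(P)\le0.
\]
Hence $\bbeta^Y$ descends to $V$, and at each point of $V$ the Lelong number of
$\varphi_k$ tends to zero. Normalize so that $\sup\varphi_k=0$, and fix a K\"ahler form
$\omega$ and $\ep>0$. For $k\ge k(\ep)$ the functions $\varphi_k$ are
$(\theta+\ep\omega)$-psh. So is their regularized supremum, and all its Lelong numbers
vanish. By Theorem \ref{t-dem} the class $\beta_V+\ep[\omega]$ is nef. Letting
$\ep\to0$, we see that $\beta_V$ is nef.

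By definition $[K_V+B_V]+\beta_V=\gamma_V$. A prime divisor $P\subset Y$ is dominated
by a prime divisor $F\subset X$, and $A_{W,B_W}(F)\le1$ because $B\ge0$. So $a(P)\le1$,
that is, $B_Y\ge0$. Finally, \eqref{e-a} shows that $a>0$ in the klt case and $a\ge0$
in the lc case. Thus $(V,B_V,\beta_V)$ defines a generalized klt (resp.\ lc) pair
on $Y$.
\end{proof}

\section{Proof of Theorem \ref{t-model}}\label{s-model}

We first show that $a(v)-A_V(v)$ depends only on the values of $v$ on finitely many
ideals. The required model is then obtained by principalizing these ideals and a
few more.

\subsection{Elimination of variables}
In this subsection $g:W\to V$ is any surjective morphism of smooth varieties, of
relative dimension $n$. We assume given meromorphic functions $x=(x_1,\dots,x_n)$ on
$W$ such that $dx=dx_1\wedge\dots\wedge dx_n$ is a nonzero meromorphic section of
$K_{W/V}$. For $n=0$ this section is the Jacobian of $g$. For vertical $w$ put
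\[
\rho_x(w)=A_W(w)-A_V(g_*w)+w(\Div dx).
\]
If $n=0$, then $\rho_x=0$ by \eqref{e-local}. By the chain rule, $\rho$ is additive in
towers $W\to W_1\to V$ when the two lists of functions are concatenated. In
particular $\rho_x$ does not depend on the models of $W$ and $V$.

Say that $\psi:\Val(W)\to\R\cup\{-\infty\}$ is \emph{finitely determined} if there are
nonzero meromorphic functions $u_1,\dots,u_r$ on $W$ such that $\psi(w)$ depends only
on the vector $w(u)=(w(u_1),\dots,w(u_r))$. No regularity of this dependence is
required.

\begin{lemma}\label{l-elim}
If $\psi$ is finitely determined, then so is the function on $\Val(V)$ defined by
\[
g_!\psi(v)=\inf\{\psi(w)+\rho_x(w):g_*w=v\}.
\]
\end{lemma}

\begin{proof}
The operation $g_!$ is compatible with towers. After passing to a model of $W$, the
map $g$ factors through the generically finite morphism
$(g,x):W\to V\times(\PP^1)^n$. So there are two cases to consider. In both we write
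$v=q\ord_P$, and compute on a model of $V$ on which $P$ is a smooth divisor.

\smallskip
\noindent\emph{Case 1: $g$ is generically finite, of degree $d$.}
The set $S(v)=\{w(u):g_*w=v\}\subset\Q^r$ has at most $d$ elements, and it determines
$g_!\psi(v)$. For a nonzero meromorphic function $h$ on $W$, the polynomial
$\prod_{z\in g^{-1}(y)}(T-h(z))$ has coefficients meromorphic on $V$. Restrict it to a
general disc transverse to $P$. By \eqref{e-local}, the orders of its Puiseux roots
are the numbers $w(h)/q$ with $g_*w=v$. By the Newton polygon, the set
$\{w(h):g_*w=v\}$ is therefore determined by the values of $v$ on the nonzero
coefficients.

Apply this to the monomials $h=u^{b}$, where $b=(1,l,\dots,l^{r-1})$ and
$1\le l\le rd$. We find that the $rd$ sets $b\cdot S(v)\subset\Q$ are determined by the
values of $v$ on finitely many fixed functions. These sets determine $S(v)$. Indeed,
suppose that $b\cdot\xi\in b\cdot S(v)$ for all these $b$. Then some $\xi'\in S(v)$
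satisfies $b\cdot(\xi-\xi')=0$ for $r$ of them, and so $\xi=\xi'$ by Vandermonde.

\smallskip
\noindent\emph{Case 2: $W=V\times\PP^1$ and $x$ is the coordinate on $\PP^1$.}
The $u_i$ are rational functions of $x$ with coefficients meromorphic on $V$. They
split into linear factors on a generically finite cover $\mu:V_1\to V$. Let $g_1$ and
$\psi_1$ be the pull-backs of $g$ and $\psi$. Compatibility with towers gives
$g_!\psi=\mu_!g_{1!}\psi_1$. By Case 1 we may thus assume that
\[
u_i=c_i\prod_j(x-\alpha_j)^{m_{ij}},
\]
where the $c_i$ and $\alpha_j$ are meromorphic on $V$, and $\alpha_1=0$.

Take $x-\alpha_j$ as a new fiber coordinate; this does not change $\rho_x$. In this
coordinate, for $w$ over $v$, the number $\rho_x(w)-w(x-\alpha_j)$ is the log
discrepancy of $w$ with respect to the snc divisor
$P\times\PP^1+V\times\{0,\infty\}$. Hence $\rho_x(w)\ge w(x-\alpha_j)$. Moreover, for each
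$s\in\Q$ this divisor has a monomial valuation $w_{j,s}$ over $v$ with
\[
\rho_x(w_{j,s})=s,\qquad w_{j,s}(x-\alpha_l)=\min\{s,v(\alpha_j-\alpha_l)\}\quad
\text{for all }l.
\]
Given any $w$ over $v$, choose $j$ so that $s=w(x-\alpha_j)$ is as large as possible.
The ultrametric inequality gives $w(x-\alpha_l)=\min\{s,v(\alpha_j-\alpha_l)\}$ for all
$l$. So $\psi(w)=\psi(w_{j,s})$, while $\rho_x(w)\ge s$. It follows that
\[
g_!\psi(v)=\inf_{j,s}\big(\psi(w_{j,s})+s\big),
\]
and this depends only on the numbers $v(c_i)$ and $v(\alpha_j-\alpha_l)$.
\end{proof}

\subsection{Generic coordinates}
We return to a morphism $g:W\to V$ between models of $X$ and $Y$. The variety $W$ may
have too few meromorphic functions for Lemma \ref{l-elim} to apply. We create them
by passing to a bundle of frames.

\begin{lemma}\label{l-ideals}
There are finitely many nonzero coherent ideals $\mathfrak c_j$ on a model of $V$ such
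that $a(v)-A_V(v)$ depends only on the numbers $v(\mathfrak c_j)$.
\end{lemma}

\begin{proof}
Let $D_i$ be the components of $B_W$. Choose a $g$-very ample line bundle $H$ such
that each bundle $L$ in the list $H$, $H+K_{W/V}$, $H+D_i$ is $g$-generated. Take a
model $V_1$ of $V$ on which the pull-back of each $g_*L$, modulo torsion, is a vector
bundle $\EE_L$. Take a model $W_1$ of $W$ mapping to $V_1$. On $W_1$, the bundle $L$
is a quotient of $\EE_L$. Put $R=K_{W_1/W}-K_{V_1/V}$, a divisor on $W_1$.

Let $Z\to V_1$ be the projective completion of the vector bundle
$\bigoplus_L\EE_L^{\oplus\rk\EE_L}$, and let $\wh W=W_1\times_{V_1}Z$. On $Z$, each
$\EE_L$ has tautological meromorphic sections $e_{L,j}$. They form frames on a Zariski
open set $Z^\circ$ which meets every fiber of $Z\to V_1$. We view the $e_{L,j}$ as
meromorphic sections of $L$ on $\wh W$. Over $Z^\circ$ they are holomorphic and have no
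common zero. Since $H$ embeds the general fiber of $g$, we can choose $x_1,\dots,x_n$
among the ratios $e_{H,j}/e_{H,1}$ so that $dx$ is a nonzero meromorphic section of
$K_{\wh W/Z}$. Then $J=\Div dx-R$ is the divisor of a meromorphic section of the
pull-back of $K_{W/V}$.

For $v=q\ord_P$ let $\wh v=q\ord_{P\times_{V_1}Z}\in\Val(Z)$, so that
$A_Z(\wh v)=A_{V_1}(v)$. The threshold $a(v)$ is computed on a log resolution, and this
computation is unchanged by the smooth base change $Z\to V_1$. Hence, with
$w\in\Val(\wh W)$ running over the valuations above $\wh v$,
\begin{align*}
a(v)-A_V(v)&=\min_w\big(A_{\wh W}(w)-A_Z(\wh v)+w(R-B_W)\big)\\
&=\min_w\big(\rho_x(w)-w(J+B_W)\big).
\end{align*}
The center of such a $w$ meets the preimage of $Z^\circ$, so $\min_jw(\Div e_{L,j})=0$.
Each of the divisors $G=J$ and $G=D_i$ is the divisor of a meromorphic section $\sigma$
of some $L-H$, and therefore
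\[
w(G)=\max_jw\Big(\frac{\sigma e_{H,1}}{e_{L,j}}\Big)-\max_jw\Big(\frac{e_{H,1}}{e_{H,j}}\Big).
\]
The right hand side is a finitely determined function of $w$. By Lemma \ref{l-elim},
$a(v)-A_V(v)$ depends only on the values of $\wh v$ on finitely many meromorphic
functions, and hence on finitely many effective divisors $G_j$ of $Z$.

Locally over $V_1$, the divisor $G_j$ is defined by a homogeneous polynomial with
holomorphic coefficients, unique up to a unit. These coefficients generate a globally
defined ideal $\mathfrak c_j$ on $V_1$, and $\wh v(G_j)=v(\mathfrak c_j)$.
\end{proof}

\subsection{Choice of the model}

\begin{proof}[Proof of Theorem \ref{t-model}]
Replace $V$ by a model on which the ideals $\mathfrak c_j$ and the Jacobian ideal over
the old $V$ define divisors supported on a reduced snc divisor $\Sigma=\sum\Sigma_i$.
Writing $\xi(v)=(v(\Sigma_i))_i$, we then have
\begin{equation}\label{e-Phi}
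a(v)=A_{V,\Sigma}(v)+\Phi(\xi(v))
\end{equation}
for some real valued function $\Phi$. Comparing $v$ with $2v$ gives $\Phi(0)=0$.

Let us compute $\Phi(\xi)$ for $\xi\ne0$. Choose $W$ so that $g^{-1}\Sigma\cup\Supp B_W$
lies in an snc divisor $\sum F_l$. Put $a_l=A_{W,B_W}(F_l)$ and
$\xi_l=(\ord_{F_l}g^*\Sigma_i)_i$. Since $A_{V,\Sigma}$ is nonnegative and vanishes on
monomial valuations, $\Phi(\xi)$ is the minimum of $a(v)$ subject to $\xi(v)=\xi$. By
\eqref{e-a}, it is the minimum of $A_{W,B_W}(w)$ subject to $\sum w(F_l)\xi_l=\xi$. For
the same reason as on $V$, it suffices to consider monomial $w$. Thus
\[
\Phi(\xi)=\min\Big\{\sum\lambda_la_l:\ \lambda_l\in\Q_{\ge0},\ \ \sum\lambda_l\xi_l=\xi,\ \
\bigcap_{\lambda_l>0}F_l\ne\emptyset\Big\}.
\]
For a minimizer $\lambda$ of minimal support, the $\xi_l$ with $\lambda_l>0$ are linearly
independent. Otherwise we could move $\lambda$ in both directions along a rational
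relation; the value would stay constant, and eventually a coordinate would vanish.
Consequently
\begin{equation}\label{e-cones}
\Phi(\xi)=\min\{\ell_I(\xi):\xi\in C_I\}.
\end{equation}
Here $I$ runs over the index sets for which $\bigcap_{l\in I}F_l\neq\emptyset$ and the
vectors $(\xi_l)_{l\in I}$ are independent, $C_I$ is the closed cone spanned by these
vectors, and $\ell_I$ is the linear function on $C_I$ with $\ell_I(\xi_l)=a_l$.

Choose finitely many integer vectors $b$ such that each $C_I$ is an intersection of
half-spaces $\{b\cdot\xi\ge0\}$. Let $V'$ be a model of $V$ on which each divisor
$\Sigma_b=\sum b_i\Sigma_i$ is locally either $\ge0$ or $\le0$. To get it, principalize
the ideals $\OO(-\Sigma_b^+)+\OO(-\Sigma_b^-)$. We may assume that the preimage of
$\Sigma$ and the exceptional locus form an snc divisor $\sum P_j$.

Let $v\in\Val(V)$, so that $\xi(v)=\sum v(P_j)\xi(P_j)$, and choose $I$ attaining the
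minimum \eqref{e-cones} at $\xi(v)$. The $P_j$ with $v(P_j)>0$ have a common point. So
for each $b$ the corresponding numbers $b\cdot\xi(P_j)$ are all $\ge0$ or all $\le0$. If
$b\cdot\xi(v)\ge0$, they must all be $\ge0$. Hence these $\xi(P_j)$ lie in $C_I$, and
\[
\Phi(\xi(v))=\sum v(P_j)\,\ell_I(\xi(P_j))\ge\sum v(P_j)\,\Phi(\xi(P_j))=v(G),
\]
where $G=\sum\Phi(\xi(P_j))P_j$. On the other hand, \eqref{e-Phi} applied to the prime
divisors of $V'$ shows that $K_{V'}+B_{V'}+G$ is the pull-back of $K_V+\Sigma$. Therefore
$B_{V'}$ is supported on $\sum P_j$, and
\[
a(v)\ge A_{V,\Sigma}(v)+v(G)=A_{V',B_{V'}}(v).\qedhere
\]
\end{proof}

\begin{remark}
This section makes no use of $\beta_W$ or $\gamma$, and in that generality one cannot
expect equality in Theorem \ref{t-model}. Let $t_1,t_2$ be the coordinates on
$V=\PP^1\times\PP^1$. On $V\times\PP^1$ take the boundary
\[
b_1\big(\{x=0\}+\{x=t_1\}\big)+b_2\big(\{x=\infty\}+\{t_2x=1\}\big),\qquad \tfrac12<b_i<1.
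\]
For $v$ centered at the origin, Case 2 of Lemma \ref{l-elim} gives
$a(v)-A_V(v)=\min_i(1-2b_i)v(t_i)$. If $(1-2b_1)/(1-2b_2)$ is irrational, this function
has a corner along an irrational ray, so it is not given by a divisor on any model.
\end{remark}

\section{Proof of Theorem \ref{t-current}}\label{s-current}

We define $\varphi_k$ by an explicit formula over the locus of smooth fibers, where its
positivity follows from Theorem \ref{t-OT}. The remaining estimates take place at
general points of divisors, so the singular fibers need no preparation.

\subsection{Fiber integrals}
Choose $W$ so that $\Delta=B_W-g^*B_V$ has snc support, and let $D$ be this support,
regarded as a reduced divisor. We have
\begin{equation}\label{e-rel}
[K_{W/V}+\Delta]+\beta_W=g^*\beta_V.
\end{equation}
For a prime divisor $P$ over $V$ put
\begin{equation}\label{e-aprime}
a'(P)=\min\{A_{W,\Delta}(w):g_*w=\ord_P\}=a(P)+\ord_PB_V.
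\end{equation}
Note that $a'(P)=1$ when $P\subset V$.

Fix a $g$-ample line bundle $H_0$ and a K\"ahler form $\omega$ on $V$ such that
$[H_0]+g^*[\omega]$ is K\"ahler. After multiplying both by a large integer,
$g_*H_0\ne0$ and $[H_0+R]+g^*[\omega]$ is K\"ahler for every $\R$-divisor $R$ with
$0\le R\le D$.

Let $E$ be the sum of the horizontal components of $\Delta$ with negative coefficient.
Since $B\ge0$, the divisor $E$ is exceptional for $p:W\to X$. So the sheaves
$p_*(H_0+jE)$ all lie in the coherent sheaf $(p_*H_0)^{**}$, and the ranks of the
sheaves $g_*(H_0+jE)$ are bounded. Fix $j\ge0$ for which the rank takes its largest
value $r$, and put
\[
H=H_0+jE,\qquad\EE=g_*H,\qquad\Delta_k=\frac1k\big(\lceil k\Delta\rceil-D+jE\big).
\]
Then $\Delta_k=\Delta+O(1/k)$. For large $k$, the horizontal coefficients of $\Delta_k$
are $<1$, and the negative ones occur only along $E$. Consider the line bundle
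$N_k=H-k(K_{W/V}+\Delta_k)$. By \eqref{e-rel},
\[
[N_k]+g^*[k\theta+\omega]
=\big[H_0+k\Delta-\lceil k\Delta\rceil+D\big]+g^*[\omega]+k\beta_W,
\]
which is a K\"ahler class because $\beta_W$ is nef. So $N_k$ has a smooth metric $h_k$
with curvature $\ge-g^*(k\theta+\omega)$.

Let $V^\circ$ be a dense Zariski open subset of $V$ over which $W$ and all strata of $D$
are smooth, and on which $h^0(W_y,H)=r$. There $\EE$ is a vector bundle with fibers
$\EE_y=H^0(W_y,H)$. An element $s\in\EE_y$ is an $N_k$-valued meromorphic $k$-canonical
form on $W_y$, with poles bounded by $k\Delta_k$. Using $h_k$, it defines a measure
$|s|_{h_k}^{2/k}$ on $W_y$, and we set
\[
\|s\|=\int_{W_y}|s|_{h_k}^{2/k}.
\]
Explicitly, let $W'$ be a model of $W$, and let $K_{W'}+\Delta'_k$ be the pull-back of
$K_W+\Delta_k$. Suppose that $\Delta_k'=\sum b_i\{z_i=0\}$ in a chart, and that $s$ is
given by the function $u$ in a local frame of $H$. Then
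\begin{equation}\label{e-density}
|s|_{h_k}^{2/k}\asymp|u|^{2/k}\prod_i|z_i|^{-2b_i}\,\frac{d\lambda_{W'}}{d\lambda_V},
\end{equation}
where $d\lambda_{W'}$ and $d\lambda_V$ are smooth volume forms. Here and below, the
constants implicit in $\asymp$ and $\lesssim$ may depend on $k$, whereas \emph{constants
denoted by $C$ do not}. Since the horizontal coefficients of $\Delta_k$ are $<1$, the
function $\|\cdot\|$ is finite and continuous on $\EE|_{V^\circ}$.

Fix a smooth metric, with curvature form $\eta$, on the line bundle
$\det\EE=(\bigwedge^r\EE)^{**}$. For $y\in V^\circ$ define
\begin{equation}\label{e-psi}
\psi_k(y)=\frac1r\log\ \sup_{s_1,\dots,s_r\in\EE_y\setminus\{0\}}\
\frac{|s_1\wedge\dots\wedge s_r|^{2/k}}{\|s_1\|\cdots\|s_r\|}.
\end{equation}
The quotient is invariant under scaling each $s_i$, so $\psi_k$ is continuous.

\subsection{Positivity over the smooth locus}

\begin{lemma}\label{l-psh}
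The function $\psi_k$ is $\big(\theta+\frac1k\omega+\frac1{rk}\eta\big)$-psh on $V^\circ$.
\end{lemma}

\begin{proof}
Write $\Delta_k=\Delta_k^+-\Delta_k^-$ and $\wt H=H+k\Delta_k^-$. By the maximality of $r$,
we have $H^0(W_y,\wt H)=\EE_y$ for $y$ in a dense Zariski open subset of $V^\circ$. As
$\psi_k$ is continuous, it suffices to work in a small coordinate ball of this subset.
There we trivialize $\EE$ and write $\theta+\frac1k\omega=dd^c\tau$. We must show that
\[
\chi(y)=\sup_{s_1,\dots,s_r}\Big(\frac1k\log|\det(s_1,\dots,s_r)|^2
-\sum_i\log\big(\|s_i\|e^{-\tau(y)}\big)\Big)
\]
is psh. Let $\DD$ be a relatively compact affine disc in the ball, identified with the
unit disc. For a holomorphic section $S$ of $\EE|_\DD$, let $I(S)$ be the mean value of
$\|S\|e^{-\tau}$ on $\DD$.

Let $s\in\EE_0$ satisfy $\|s\|e^{-\tau(0)}=1$. We claim that $\inf I(S)\le1$, where $S$
runs over the extensions of $s$. The constant extension has $I(S)<\infty$. Let $S$ be
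any extension with this property, and put $L=\wt H-K_{W/V}$. Then
\[
kL=(k-1)\wt H+k\Delta_k^++N_k.
\]
Over $\DD$, the section $S$ of $\wt H$, the effective divisor $k\Delta_k^+$ and the
metric $h_ke^{-k\tau}$ define semipositively curved metrics on the three summands.
They induce a metric on $L$, for which the $L^2$ density of a section $S'$ of
$K_{W/V}+L=\wt H$ is $|S'/S|^2\,|S|_{h_k}^{2/k}e^{-\tau}$. In particular $s$ has $L^2$
norm $1$. Theorem \ref{t-OT} gives an extension $S'$ of $s$ with
\[
\frac1\pi\int_\DD\Big(\int_{W_y}|S'/S|^2\,|S|_{h_k}^{2/k}e^{-\tau}\Big)d\lambda(y)\le1.
\]
Since $H^0(W_y,\wt H)=\EE_y$, it is again a section of $\EE|_\DD$. H\"older's inequality
gives $I(S')\le I(S)^{1-1/k}$, and the claim follows by iteration.

Now let $s_1,\dots,s_r$ be a basis of $\EE_0$ with $\|s_i\|e^{-\tau(0)}=1$, and choose
extensions with $I(S_i)\le e^\ep$. By the subharmonicity of $\log|\det(S_1,\dots,S_r)|$
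and Jensen's inequality,
\[
\frac1\pi\int_\DD\chi\,d\lambda\ge\frac1k\log|\det(s_1,\dots,s_r)|^2-r\ep.
\]
Letting $\ep\to0$ and taking the supremum over all such bases, we obtain the mean value
inequality for $\chi$.
\end{proof}

\subsection{Extension across the singular fibers}

\begin{lemma}\label{l-ext}
There is an effective divisor $\Gamma$ supported on $V\setminus V^\circ$, independent of
$k$, with the following property. Let $s_\Gamma$ be its canonical section, and fix a
smooth metric on $\OO(\Gamma)$ with curvature $\eta_\Gamma$. Then
\[
\varphi_k=\psi_k+\frac1k\log|s_\Gamma|^2
\]
extends to a $\theta_k$-psh function on $V$, where
$\theta_k=\theta+\frac1k\big(\omega+\frac1r\eta+\eta_\Gamma\big)$.
\end{lemma}

\begin{proof}
Let $P\subset V\setminus V^\circ$ be a prime divisor. Since $a'(P)=1$, on some model $W'$
there is a prime divisor $F$ mapping onto $P$ with $A_{W,\Delta}(F)=m:=\ord_F(g^*P)$. Use
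the coordinates \eqref{e-local} at a general point of $F$, and write $z=(z_0,z')$. In
this chart $\Delta_k'=(1-m+O(1/k))F$. The factor $|z_0|^{2m-2}$ in \eqref{e-density}
cancels against the Jacobian of $t=z_0^m$. Hence, for $y=(z_0^m,z')$ and $s\in\EE_y$
written in a local frame of $H$,
\[
\int_{|x|<1}|s(z,x)|^{2/k}d\lambda(x)\lesssim|z_0|^{-C/k}\|s\|.
\]
By the mean value inequality, the same bound holds for $|s(z,x)|^{2/k}$ when
$|x|<\frac12$.

The torsion-free sheaf $\EE$ has a frame $e_1,\dots,e_r$ near our point of $P$. As $W_y$
is connected, the functions $e_i(z,\cdot)$ are linearly independent for $z_0\ne0$. So
there are points $x^1,\dots,x^r$ in $\{|x|<\frac12\}$ such that
$\delta(z)=\det\big(e_i(z,x^l)\big)$ is not identically zero. This function does not
depend on $k$. For $s_1,\dots,s_r\in\EE_y$ we get
\[
|\delta(z)|^{2/k}|s_1\wedge\dots\wedge s_r|^{2/k}
\asymp\big|\det\big(s_i(z,x^l)\big)\big|^{2/k}
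\lesssim|z_0|^{-rC/k}\prod_i\|s_i\|.
\]
At a general point of $\{z_0=0\}$, the function $\delta$ is a unit times a power of
$z_0$. So there is an integer $C_P\ge0$, independent of $k$, such that
$\psi_k+\frac{C_P}{k}\log|t|^2$ is bounded above near some general point of $P$. Put
$\Gamma=\sum C_PP$. By Lemma \ref{l-psh}, $\varphi_k$ is $\theta_k$-psh on $V^\circ$.

The upper bound propagates along $P$ by a classical convexity argument. Let $u(t,z')$
be psh on $\DD^*\times\DD^{\dim V-1}$ and bounded above near one point of $\{t=0\}$.
After an automorphism of the polydisc, this point is the origin. The function
\[
M(\alpha,\alpha')=\sup\{u(t,z'):|t|=e^\alpha,\ \max_i|z'_i|\le e^{\alpha'}\}
\qquad(\alpha,\alpha'<0)
\]
is convex, and for one value of $\alpha'$ it is bounded above as $\alpha\to-\infty$. It is
therefore nondecreasing in $\alpha$ for every $\alpha'$. So $u$ is locally bounded above
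along all of $\{t=0\}$.

The points of $P$ at which $V\setminus V^\circ$ is smooth form a connected set. Hence
$\varphi_k$ is bounded above near each of them, and extends across them. What remains
is an analytic set of codimension at least two, across which psh functions always
extend.
\end{proof}

\subsection{Lelong numbers}

\begin{proof}[Proof of Theorem \ref{t-current}]
Take $\theta_k$ and $\varphi_k$ as in Lemma \ref{l-ext}. Let $P$ be a prime divisor on a
model $\mu:V'\to V$. Choose a model $W'$ of $W$ with a morphism $g':W'\to V'$, such that
the preimages of $P$ and $D$ and the exceptional locus of $W'\to W$ form an snc divisor
$D'$.

Let $U$ be a small coordinate ball around a general point of $P$, with $P=\{t=0\}$. Let
$e_1,\dots,e_r$ be generically independent sections of $\EE$ near $\mu(\overline U)$.
After moving the point along $P$ and shrinking $U$, we may assume that the pull-backs
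of $e_1\wedge\dots\wedge e_r$, $s_\Gamma$ and $d\lambda_V$ have no zeros on
$\overline U\setminus P$. We may also assume that every vertical component of $D'$
meeting $g'^{-1}(\overline U)$ maps onto $P$. Testing \eqref{e-psi} on the $e_i$ gives
\begin{equation}\label{e-lower}
|t|^{2C/k}e^{-\varphi_k\circ\mu}\lesssim\sum_i\|e_i\|
\qquad\text{almost everywhere on }U.
\end{equation}

Fix $c>-a'(P)$. For large $k$, the coefficients of $\Delta_k'-c\,g'^*P$ over $\overline U$
are all $<1$. For horizontal components this holds because, over $V^\circ$, the snc
divisor $\Delta_k$ has coefficients $<1$. For a component $F$ mapping onto $P$ it holds
because $\Delta_k\to\Delta$ and, by \eqref{e-aprime},
\[
A_{W,\Delta}(F)+c\ord_F(g'^*P)\ge(a'(P)+c)\ord_F(g'^*P)>0.
\]
By \eqref{e-density} and Fubini's theorem,
$\int_U|t|^{2c}\|e_i\|\,\mu^*d\lambda_V<\infty$. Together with \eqref{e-lower}, this yields
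\[
\int_U|t|^{2c+2C/k}e^{-\varphi_k\circ\mu}\,\mu^*d\lambda_V<\infty.
\]
But $e^{-\varphi_k\circ\mu}\gtrsim|t|^{-2\nu(\varphi_k,P)}$ and
$\mu^*d\lambda_V\asymp|t|^{2A_V(P)-2}d\lambda_{V'}$. Therefore
\[
\nu(\varphi_k,P)<A_V(P)+c+C/k.
\]
Letting $k\to\infty$ and then $c\to-a'(P)$, we obtain
\[
\limsup_{k\to\infty}\nu(\varphi_k,P)\le A_V(P)-a'(P)=A_{V,B_V}(P)-a(P).\qedhere
\]
\end{proof}

\end{document}
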